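# Positivity of the Wang–Yau energy without an asymptotically flat end

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Wang and Yau that their quasi-local energy is nonnegative for every admissible time function. Earlier proofs glue an exterior region to the Jang graph and run a positive mass argument. We use instead one explicit test spinor on a convex surface and a continuity argument for a Dirac eigenvalue. No gluing, asymptotic analysis or positive mass theorem is needed.

## 1. Introduction

### The theorem

All data are smooth. Let $N$ be a time-oriented spacetime satisfying the dominant energy condition: its Einstein tensor satisfies $G(U,V)\ge0$ for future timelike $U,V$. Let $\Sigma\subset N$ be a closed embedded spacelike surface with metric $\sigma$ and spacelike mean curvature vector $H$. Let $i_0:(\Sigma,\sigma)\to\mathbb R^{3,1}$ be an isometric embedding with time coordinate $\tau$, and put $w=\sqrt{1+|\nabla\tau|^2}$.

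For a spacelike unit normal $e_3$ of $\Sigma$, let $e_4$ be the future unit normal orthogonal to it, and set
$$\alpha_{e_3}(U)=\langle\nabla^N_Ue_3,e_4\rangle,\qquad \mathfrak h(e_3)=-w\langle H,e_3\rangle-\alpha_{e_3}(\nabla\tau).$$
The canonical frame $\bar e_3,\bar e_4$ is defined by $\langle H,\bar e_4\rangle=-\Delta\tau/w$ and $\langle H,\bar e_3\rangle<0$.

Following [WY, Definition 5.1], $\tau$ is *admissible* if three conditions hold.

**(A1)** $K_\sigma+w^{-2}\det\nabla^2\tau>0$, where $K_\sigma$ is the Gauss curvature.

**(A2)** $\Sigma$ bounds a compact spacelike hypersurface $(\Omega,g)$, with future unit normal $n$ and second fundamental form $p=\langle\nabla^N_\cdot n,\cdot\rangle$, on which there is a solution $f$ of Jang's equation
$$\Big(g^{ij}-\frac{f^if^j}{W^2}\Big)\Big(\frac{(\operatorname{Hess}f)_{ij}}{W}-p_{ij}\Big)=0,\qquad W=\sqrt{1+|df|^2},\qquad f|_\Sigma=\tau .$$

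**(A3)** $\mathfrak h(e_3')>0$, where $\nu$ is the outward unit normal of $\Sigma$ in $\Omega$ and
$$e_3'=\cosh\theta\,\nu+\sinh\theta\,n,\qquad \sinh\theta=-\nu(f)/w,\quad\cosh\theta=W/w.\tag{1}$$

**Theorem A** (Wang–Yau [WY]). *Let $\widehat\Sigma$ be the projection of $i_0(\Sigma)$ to $\mathbb R^3=\{t=0\}$, and let $k_0$ be its mean curvature. If $\tau$ is admissible, then*
$$\int_{\widehat\Sigma}k_0\ \ge\ \int_\Sigma\mathfrak h(\bar e_3)\,dA_\sigma .$$

### Previous proofs

Wang and Yau, building on Schoen–Yau [SY] and Liu–Yau [LY], use Jang's equation to reach a Riemannian inequality. They prove it by the method of Shi and Tam [ST]:

1. Solve Bartnik's quasi-spherical equation [Ba] on the whole exterior of $\widehat\Sigma$, and prove that the resulting metric is asymptotically flat.
2. Show that the Brown–York masses of the leaves decrease to the ADM mass.
3. Glue the exterior to the Jang graph.
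4. Prove a positive mass theorem for the resulting noncompact Lipschitz manifold.

Alaee, Khuri and Yau [AKY] avoid spinors by smoothing, deforming conformally and applying the positive mass theorem. Chow [Ch] treats spin manifolds of all dimensions, and also attaches a scalar-flat exterior.

Arguments on the compact region alone have given less. Hijazi and Montiel [HM] obtain $\int k\le\int k_0^2/k$ in place of the Shi–Tam inequality $\int k\le\int k_0$; see [HMR] for the spacetime version. Bär [Bä] bounds $\int k$ for general spin fill-ins by a constant depending on the boundary. Mondal and Yau [MY] prove Theorem A without an asymptotically flat end for a perturbative class of data. They discuss a difficulty in the argument proposed in [Mo], and record the general problem, which they attribute to Schoen, as open.

### What is new

For a metric $\gamma$ and a function $h>0$ on $S^2$, let $\lambda(\gamma,h)$ be the least nonnegative eigenvalue of the Dirac problem $D\psi=\lambda h\psi$. Theorem A follows from
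$$\frac12\ \le\ \lambda(\gamma,h)\ \le\ \frac{\int k_0\,dA_\gamma}{2\int h\,dA_\gamma},\qquad \gamma=\sigma+d\tau^2,\quad h=\mathfrak h(e_3')/w.$$
The lower bound is due to [HM, HMR], and we reprove it. Raulot [Ra] obtained an upper bound of this kind and noted its link with the Shi–Tam inequality. His proof uses the Shi–Tam extension and a positive mass theorem.

Our contribution is a direct proof of the upper bound, which to our knowledge is new.

- An explicit test spinor (Lemma 3) replaces the positive mass theorem.
- A first-crossing argument (Lemma 4) replaces the gluing.
- Of steps 1 and 2, only one scalar parabolic equation on a bounded interval remains. It conserves $\int(h-k_0)$ exactly, and we need only constant bounds on its solution.

In Section 5 we also derive the Schoen–Yau inequality and the boundary identity of [WY, §4.2] together, by one subtraction. No result of [WY], [ST] or [SY] is assumed.

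## 2. Standard tools

For a surface with unit normal $\nu$ in a Riemannian 3-manifold, write $A=\nabla\nu$ and $k=\operatorname{tr}A$. Scalar curvature is denoted by $R$.

**Spinors** (see [HM]). Let $M$ be a Riemannian spin 3-manifold with Dirac operator $\mathcal D$. We write $\langle\cdot,\cdot\rangle$ for the real part of the Hermitian product. Clifford multiplication is skew, and $U\cdot U\cdot=-|U|^2$.

The restriction of the spinor bundle to a surface $\Sigma$ with unit normal $\nu$ is the spinor bundle of $\Sigma$. Its Clifford multiplication and connection are
$$c(U)=\nu\cdot U\cdot,\qquad \nabla^\Sigma_U=\nabla_U-\tfrac12c(AU).\tag{2}$$
Hence the intrinsic Dirac operator $D=\sum_a c(e_a)\nabla^\Sigma_{e_a}$ satisfies
$$D\psi-\tfrac k2\psi=\nu\cdot\mathcal D\psi+\nabla_\nu\psi.\tag{3}$$
For compact $M$ with outward normal $\nu$, the Lichnerowicz formula reads
$$\int_M\Big(|\nabla\psi|^2+\tfrac R4|\psi|^2-|\mathcal D\psi|^2\Big)=\int_{\partial M}\langle\nu\cdot\mathcal D\psi+\nabla_\nu\psi,\psi\rangle.\tag{4}$$
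Along $\Sigma$, write $\psi=\psi^++\psi^-$ for the orthogonal splitting into the $\pm1$ eigenspaces of $i\nu\cdot$. The operator $D$ is self-adjoint and interchanges these eigenspaces.

The sphere has a unique spin structure, so on it $D$ depends only on the metric $\gamma$. For $h>0$, the operator $h^{-1}D$ is elliptic and self-adjoint in $L^2(h\,dA)$. Its spectrum is symmetric about $0$, because it anticommutes with $i\nu\cdot$. Its least nonnegative eigenvalue therefore satisfies
$$\lambda(\gamma,h)^2=\min_{\psi\ne0}\frac{\int h^{-1}|D\psi|^2}{\int h|\psi|^2}.\tag{5}$$

**Analysis.** Besides elliptic theory on closed surfaces, we use two general facts.

**(E)** On a compact spin manifold with boundary, $\psi^+=0$ and $\psi^-=0$ are mutually adjoint elliptic boundary conditions for $\mathcal D$ [BB, §§7–8]. Thus, if neither admits a nonzero smooth solution of $\mathcal D\psi=0$, this equation has a smooth solution with any prescribed smooth boundary value of $\psi^+$, and likewise of $\psi^-$.

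**(P)** Let $\gamma_r$, $r\ge0$, be a smooth family of metrics on a closed manifold. Let $a(x,r,u)>0$ and $b(x,r,u)$ be smooth for $u>0$. Then $\partial_ru=a\,\Delta_{\gamma_r}u+b$ has a smooth short-time solution for any smooth positive initial value. The solution continues as long as it stays in a compact subset of $(0,\infty)$. This is the usual consequence of the Krylov–Safonov and Schauder estimates [Li].

## 3. The lower bound

**Proposition 1** ([HM, HMR]). *Let $M$ be a compact Riemannian 3-manifold whose boundary is a union of spheres. Suppose a vector field $X$ satisfies*
$$R\ge2|X|^2-2\operatorname{div}X\ \text{ on }M,\qquad h:=k-\langle X,\nu\rangle>0\ \text{ on }\partial M.$$
*Then $\lambda(\gamma,h)\ge\frac12$ on each boundary sphere, where $\gamma$ is the induced metric.*

*Proof.* We may assume that $M$ is connected. Boundary spheres lift isometrically to the orientation cover, so we may also assume that $M$ is orientable, hence spin.

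If $\mathcal D\psi=0$, then (3), (4) and the divergence theorem for $\frac12|\psi|^2X$ give
$$\int_{\partial M}\Big(\langle D\psi,\psi\rangle-\tfrac h2|\psi|^2\Big)\ge\int_M\Big(|\nabla\psi|^2+\langle\nabla_X\psi,\psi\rangle+\tfrac12|X|^2|\psi|^2\Big)\ge\tfrac12\int_M|\nabla\psi|^2.\tag{6}$$
If also $\psi^+=0$ or $\psi^-=0$ on $\partial M$, then $\langle D\psi,\psi\rangle=0$. By (6), $\psi$ is then parallel and vanishes on $\partial M$, so $\psi=0$.

Given a spinor $\eta$ on $\partial M$, we may therefore use (E) to solve $\mathcal D\psi=0$ with $\psi^+=\eta^+$. By (6),
$$0\le\int_{\partial M}\Big(2\langle D\eta^+,\psi^-\rangle-\tfrac h2|\psi^-|^2-\tfrac h2|\eta^+|^2\Big)\le\int_{\partial M}\Big(\tfrac2h|D\eta^+|^2-\tfrac h2|\eta^+|^2\Big).$$
The same holds for $\eta^-$. Adding gives $\int h^{-1}|D\eta|^2\ge\frac14\int h|\eta|^2$. Take $\eta$ supported on one sphere and use (5). ∎

## 4. The upper bound

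**Proposition 2.** *Let $\Sigma\subset\mathbb R^3$ be a closed convex surface with metric $\gamma$, principal curvatures $\kappa_1,\kappa_2>0$ and mean curvature $k_0=\kappa_1+\kappa_2$. For every function $h>0$,*
$$2\lambda(\gamma,h)\int_\Sigma h\le\int_\Sigma k_0 .$$

We first treat the case $h\ge|\kappa_1-\kappa_2|$. We then reduce to this case by moving $\Sigma$ outward a finite distance.

**Lemma 3.** *If $h\ge|\kappa_1-\kappa_2|$ and $\int h\ge\int k_0$, then $\lambda(\gamma,h)\le\frac12$.*

*Proof.* Let $\varphi$ be a parallel unit spinor of $\mathbb R^3$. By (2), $\nabla^\Sigma_U\varphi=-\frac12c(AU)\varphi$ and $D\varphi=\frac{k_0}2\varphi$. Put $t=\int k_0/\int h\in(0,1]$. Solve $2\Delta\xi=k_0-th$ on $\Sigma$, which is possible because the right side has mean zero. Set
$$V=\nabla\xi,\qquad\psi=\varphi+c(V)\varphi .$$
Since $\nabla^2\xi$ and $A$ are symmetric, the Clifford relations give
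$$\sum_a c(e_a)c(\nabla_{e_a}V)=-\Delta\xi,\qquad\sum_a c(e_a)c(V)c(Ae_a)=k_0\,c(V)-2c(AV).$$
Writing $A^\circ=A-\frac{k_0}2\,\mathrm{Id}$, we obtain
$$D\psi=\big(\tfrac{k_0}2-\Delta\xi\big)\varphi+c(A^\circ V)\varphi=\tfrac{th}2\varphi+c(A^\circ V)\varphi .$$
The eigenvalues of $A^\circ$ are $\pm\frac12(\kappa_1-\kappa_2)$, and $\langle c(U)\varphi,\varphi\rangle=0$ for every $U$. Hence, pointwise,
$$4|D\psi|^2=t^2h^2+(\kappa_1-\kappa_2)^2|V|^2\le h^2(1+|V|^2)=h^2|\psi|^2 .$$
Now apply (5). ∎

**Lemma 4.** *Let $S^2\times[0,L]$ carry a metric $u^2dr^2+\gamma_r$ with $R\ge0$. Suppose that each leaf $\Sigma_r=S^2\times\{r\}$ has mean curvature $h_r>0$ with respect to $\nu=u^{-1}\partial_r$, and contains a point where $R>0$. If $\lambda(\gamma_0,h_0)>\frac12$, then $\lambda(\gamma_L,h_L)>\frac12$.*

*Proof.* Identify the spinor bundles of the leaves by parallel transport along the $r$-lines. Their Dirac operators $D_r$ then form a smooth elliptic family. The elliptic estimate gives, in $L^2$,
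$$\|(D_r-D_s)\psi\|\le C|r-s|\,\big(\|D_s\psi\|+\|\psi\|\big).$$
By (5), $\lambda(r):=\lambda(\gamma_r,h_r)$ is therefore continuous.

If the lemma fails, there is a first $s>0$ with $\lambda(s)=\frac12$. Choose $\psi\ne0$ on $\Sigma_s$ with $D_s\psi=\frac12h_s\psi$, and extend it by $\nabla_\nu\psi=0$. By (3),
$$\varepsilon:=D_r\psi-\tfrac12h_r\psi=\nu\cdot\mathcal D\psi .$$
This spinor is smooth and vanishes on $\Sigma_s$, so $|\mathcal D\psi|=|\varepsilon|=O(|s-r|)$. For $r<s$ we have $\lambda(r)>\frac12$, so (5) gives
$$0\le\int_{\Sigma_r}\Big(\frac{|D_r\psi|^2}{h_r}-\frac{h_r}4|\psi|^2\Big)=\int_{\Sigma_r}\Big(\langle\varepsilon,\psi\rangle+\frac{|\varepsilon|^2}{h_r}\Big).$$
Apply (4) to the slab $Z=S^2\times[r,s]$, whose outward normal along $\Sigma_r$ is $-\nu$:
$$\int_Z\Big(|\nabla\psi|^2+\tfrac R4|\psi|^2\Big)=\int_Z|\varepsilon|^2-\int_{\Sigma_r}\langle\varepsilon,\psi\rangle\le\int_Z|\varepsilon|^2+\int_{\Sigma_r}\frac{|\varepsilon|^2}{h_r}=O\big((s-r)^2\big).$$
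Divide by $s-r$ and let $r\uparrow s$. This gives $\int_{\Sigma_s}u\,(|\nabla\psi|^2+\frac R4|\psi|^2)\le0$. Thus $|\psi|$ is a nonzero constant on $\Sigma_s$, and $R\equiv0$ there. This contradicts the hypothesis. ∎

*Proof of Proposition 2.* Suppose the inequality fails. For constants $t>0$ we have $\lambda(\gamma,th)=\lambda(\gamma,h)/t$. After rescaling $h$, we may therefore assume
$$\lambda(\gamma,h)>\tfrac12,\qquad\int_\Sigma(h-k_0)>0.\tag{7}$$

Let $\Sigma_r\subset\mathbb R^3$ be the outer parallel surface at distance $r$. From now on $\gamma_r$, $\Delta$, $A$, $k_0$ and the Gauss curvature $K>0$ refer to $\Sigma_r$. Its principal radii are $\rho_i+r$, where $\rho_i$ are those of $\Sigma$. Hence
$$\partial_r\,dA=k_0\,dA,\qquad\partial_rk_0=-|A|^2=2K-k_0^2,\qquad\partial_r(k_0\,dA)=2K\,dA.$$

Consider the following variant of Bartnik's equation:
$$k_0\,\partial_ru=u^2\Delta u+2Ku(1-u),\qquad u|_{r=0}=u_0:=k_0/h.\tag{8}$$
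The maximum principle, applied to $u-1$, gives
$$\min(1,\min u_0)\le u\le m:=\max(1,\max u_0).$$
By (P), the solution exists on $[0,L]$, where we fix any $L>\frac m2\max|\rho_1-\rho_2|$.

In the metric $u^2dr^2+\gamma_r$, the leaves have shape operator $A/u$ and mean curvature $h_r=k_0/u>0$, with $h_0=h$. By (8),
$$\frac d{dr}\int_{\Sigma_r}(h_r-k_0)=\int_{\Sigma_r}\Big(2K(u^{-1}-1)-\frac{k_0\,\partial_ru}{u^2}\Big)=-\int_{\Sigma_r}\Delta u=0.\tag{9}$$
By (7) and (9), $\int_{\Sigma_r}(h_r-k_0)>0$ for all $r$. In particular, there is no leaf on which $u\equiv1$.

The Gauss equation and the variation formula for mean curvature give the scalar curvature:
$$\begin{aligned}R&=2K-\frac2u(\partial_rh_r+\Delta u)-\frac{k_0^2+|A|^2}{u^2}\\&=\frac2{u^3}\Big(k_0\,\partial_ru-u^2\Delta u+K(u^3-u)\Big)=2K(1-u^{-1})^2 .\end{aligned}$$
So Lemma 4 applies, and $\lambda(\gamma_L,h_L)>\frac12$.

On the other hand, the principal curvatures of $\Sigma_L\subset\mathbb R^3$ satisfy
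$$|\kappa_1-\kappa_2|=\frac{|\rho_1-\rho_2|}{\rho_1+\rho_2+2L}\,k_0\le\frac{k_0}m\le h_L .$$
Lemma 3 gives $\lambda(\gamma_L,h_L)\le\frac12$, a contradiction. ∎

## 5. Proof of Theorem A

Put $\tilde g=g+df^2$ on $\Omega$, and mark its geometric quantities with a tilde. Its boundary metric is $\gamma=\sigma+d\tau^2$, and
$$dV_{\tilde g}=W\,dV_g,\qquad dA_\gamma=w\,dA_\sigma.\tag{10}$$

The inequality in the next lemma is due to [SY], and the identity to [WY]. We prove both by comparing $N$ with a static spacetime, a viewpoint taken from Bray and Khuri [BK]. The cylinder computation below follows [WY, §3.2], where the formula is credited to Gibbons.

**Lemma 5.** *There is a vector field $X$ on $\Omega$ with*
$$\tilde R\ge2|X|_{\tilde g}^2-2\operatorname{div}_{\tilde g}X\ \text{ on }\Omega,\qquad w\big(\tilde k-\tilde g(X,\tilde\nu)\big)=\mathfrak h(e_3')\ \text{ on }\Sigma.$$

*Proof.* Unmarked operations on $\Omega$ refer to $g$. Let $F=\operatorname{grad}f$, so that $F=\nabla\tau+\nu(f)\nu$ on $\Sigma$. For a symmetric 2-tensor $q$, put $\pi_q=q-(\operatorname{tr}q)g$ and
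$$E(q)=\tfrac W2\big(R_g-\langle\pi_q,q\rangle\big)-(\operatorname{div}\pi_q)(F),\qquad B(q)=Wk+\langle\nabla\theta,\nabla\tau\rangle+\pi_q(F,\nu).$$

Suppose $(\Omega,g)$ lies in any spacetime, with future unit normal $n$ and second fundamental form $q$. Define $e_3'$ by (1), and let $T=Wn-F$, a future unit timelike vector. Then
$$E(q)=G(n,T),\qquad B(q)=\mathfrak h(e_3').$$
The first equality is the Gauss and Codazzi equations. The second follows from $-\langle H,\nu\rangle=k$, $-\langle H,n\rangle=\operatorname{tr}_\Sigma q$ and $\alpha_{e_3'}=-q(\nu,\cdot)-d\theta$. We apply this to two spacetimes.

*The spacetime $N$.* Here $E(p)\ge0$ by the dominant energy condition, and $B(p)$ is the function $\mathfrak h(e_3')$ in the lemma.

*The product $(\Omega\times\mathbb R,\ \tilde g-dt^2)$.* The graph $t=f$ has induced metric $g$. The parallel unit field $\partial_t$ has tangential part $-F$, so $\partial_t=T$. Differentiating this equation shows that the graph has second fundamental form $q=\operatorname{Hess}f/W$. Since $\operatorname{Ric}(\partial_t,\cdot)=0$,
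$$E(q)=G(n,\partial_t)=\tfrac12W\tilde R.$$
The vector $e_3'$ is orthogonal to $T$ and to the boundary of the graph, and $\langle e_3',\nu\rangle>0$. So it is the outward normal $\tilde\nu$ of the cylinder $\Sigma\times\mathbb R$. This normal is parallel along $\partial_t$, and the cylinder has mean curvature $\tilde k$. Computing that trace with the tangent plane of the graph's boundary and $e_4'=(\partial_t+\nabla\tau)/w$ gives
$$\tilde k=-\langle H,e_3'\rangle-\langle\nabla_{e_4'}\tilde\nu,e_4'\rangle=-\langle H,e_3'\rangle-w^{-1}\alpha_{e_3'}(\nabla\tau)=B(q)/w .$$

*Subtraction.* With this $q$, put $b=q-p$ and $Y=F/W$. Define $X$ by $g(X,\cdot)=\pi_b(Y,\cdot)$. By (10),
$$w\tilde k-B(p)=\pi_b(F,\nu)=W g(X,\nu)=w\,\tilde g(X,\tilde\nu),$$
which is the boundary identity.

In the interior we have $\langle\pi_q,q\rangle-\langle\pi_p,p\rangle=2\langle\pi_b,q\rangle-\langle\pi_b,b\rangle$ and $Wq=\operatorname{Hess}f$. Therefore
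$$E(q)-E(p)=\tfrac W2\langle\pi_b,b\rangle-\operatorname{div}(WX).$$
By (10), $\operatorname{div}(WX)=W\operatorname{div}_{\tilde g}X$. Since $E(p)\ge0$, we get
$$\tilde R+2\operatorname{div}_{\tilde g}X\ge\langle\pi_b,b\rangle=|b|^2-(\operatorname{tr}b)^2 .$$

At a given point, choose a $g$-orthonormal basis $v_1,v_2,v_3$ with $Y=yv_1$ and $0\le y<1$. In this basis $\tilde g=\operatorname{diag}((1-y^2)^{-1},1,1)$, and Jang's equation says $\operatorname{tr}b=y^2b_{11}$. Hence $X=y\big((1-y^2)b_{11},\,b_{12},\,b_{13}\big)$, and
$$\begin{aligned}2|X|_{\tilde g}^2&=2y^2(1-y^2)b_{11}^2+2y^2(b_{12}^2+b_{13}^2)\\&\le(1-y^4)b_{11}^2+2(b_{12}^2+b_{13}^2)\le|b|^2-(\operatorname{tr}b)^2 .\end{aligned}$$
This proves the inequality. ∎

*Proof of Theorem A.* The Gauss equation for the graph of $\tau$ in the Riemannian product $\Sigma\times\mathbb R$ gives
$$K_\gamma=w^{-2}\big(K_\sigma+w^{-2}\det\nabla^2\tau\big),$$
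which is positive by (A1). The projection of $i_0$ is an isometric immersion of $(\Sigma,\gamma)$ into $\mathbb R^3$. By Hadamard's theorem, it embeds each component as a convex sphere.

By Lemma 5 and (A3), Proposition 1 applies to $(\Omega,\tilde g)$ with $h=\mathfrak h(e_3')/w$. Combining it with Proposition 2 on each component gives
$$\int_{\widehat\Sigma}k_0\ \ge\ \int_\Sigma h\,dA_\gamma=\int_\Sigma\mathfrak h(e_3')\,dA_\sigma.\tag{11}$$

It remains to change frame, which we do by convexity as in [WY, §2]. Put $a=-w\langle H,\bar e_3\rangle>0$. Since $a^2-(\Delta\tau)^2=w^2|H|^2>0$, we have $a>|\Delta\tau|$. On each component of $\Sigma$,
$$e_3'=\pm(\cosh\beta\,\bar e_3+\sinh\beta\,\bar e_4)$$
for a smooth function $\beta$ and a fixed sign. At a maximum of $\tau$ we have $\mathfrak h(e_3')=\pm(a\cosh\beta+\Delta\tau\sinh\beta)$, so (A3) forces the sign $+$.

Then $\alpha_{e_3'}=\alpha_{\bar e_3}-d\beta$, and integration by parts gives
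$$\int_\Sigma\big(\mathfrak h(e_3')-\mathfrak h(\bar e_3)\big)\,dA_\sigma=\int_\Sigma\big(a(\cosh\beta-1)+\Delta\tau\,(\sinh\beta-\beta)\big)\,dA_\sigma.$$
The integrand on the right is nonnegative, because $e^{\pm\beta}\ge1\pm\beta$ implies $\cosh\beta-1\ge|\sinh\beta-\beta|$. Together with (11), this proves the theorem. ∎

**Remark.** The proof uses neither an asymptotically flat end nor a positive mass theorem, as the problem recorded in [MY] asks. It does use an auxiliary compact collar to compare eigenvalues on the sphere, although the collar is never attached to $\Omega$. When $h\ge|\kappa_1-\kappa_2|$ on $\widehat\Sigma$, the collar is unnecessary. Indeed, if $\int h>\int k_0$, then $t<1$ in Lemma 3, so $\lambda<\frac12$, contradicting Proposition 1.
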